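\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short existence proof for ideal lemniscates, butterflies, and circular waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okabe and Wheeler proved that the length-penalised ideal energy has infinitely many closed critical points of turning number zero, obtained by minimising over windows of turning angles centred at $3\pi/4$ and $7\pi/4$ modulo $2\pi$.
We give a short, self-contained proof.
It rests on a single estimate for the closure defect of an arc, found by following the limit point of an osculating Euler spiral.
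This estimate supplies an exact competitor in each window and also keeps the minimiser away from the ends of the window.
We include a short independent proof of their theorem on circular waves.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Historical context}

For a planar curve $\gamma$ with arclength $s$, curvature $k$ and length $L[\gamma]$, the length-penalised ideal energy is
\[
J_\lambda[\gamma]:=\frac12\int_\gamma k_s^2\,ds+\lambda L[\gamma],\qquad\lambda>0.
\]
The curves with $k_s$ a nonzero constant are the Euler spirals, whose history is told in \cite{L08}.
Each end of such a spiral winds into a limit point, and Fresnel's integrals give the position of that point.
These limit points are the main tool of this note.

\subsection{Main results}

The only closed critical points of $J_0$ are multiply-covered circles \cite{AMWW20}.
For $\lambda>0$, Okabe and Wheeler \cite{OW26} found an infinite family of closed critical points of turning number zero (Theorem~\ref{thm:main}), as well as non-closed ones that they call circular waves (Theorem~\ref{thm:waves}).
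Our purpose is to simplify the proofs.

Each closed curve consists of four copies of one arc.
The arc minimises the energy under a closure constraint, with its total turning $\Phi$ confined to a window.
The difficulty is to show that $\Phi$ is not an endpoint of the window.
We proceed as follows.

\begin{itemize}
\item \emph{One estimate.}
For all arcs of nearly least energy, the normalised closure defect is a fixed multiple of $\cos(\Phi-\pi/4)$ up to an error $O(\Phi^{-1/4})$.
This comes from integrating one exact identity (Proposition~\ref{prop:defect}).

\item \emph{A change of sign.}
The defect therefore has opposite signs at the two ends of the window.
By the intermediate value theorem, one of the explicit \emph{unconstrained} minimisers satisfies the constraint exactly.
The constrained minimiser then has nearly least energy, and the same estimate keeps it away from both ends.

\item \emph{Criticality.}
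The first variation at the closed curve is a multiple of the first variation of the closure constraint, and so it vanishes.
\end{itemize}

\subsection{Related literature}

The integral of $k_s^2$ is used as a measure of fairness in geometric design \cite{MS92}.
Its gradient flow is studied in \cite{AMWW20}, and a length-constrained version in \cite{MWW22}.
As noted in \cite{OW26}, the lemniscate of least energy also appears in work of Okabe and Yamaguchi \cite{OY26}.

The closest work is \cite{OW26}.
From it we take the symmetric class, the idea of minimising over a window, the cubic profile with its energy splitting (Lemma~\ref{lem:split}), the boundary-layer scale $\Phi^{-1/2}$, and the first integral used in Section~\ref{sec:waves}.
The proof there first solves the problem for each fixed turning and shows that the minimal value is continuous.
It then compares an upper bound at the centre of the window, obtained by building a boundary-layer corrector, with a lower bound at the ends, obtained by a limiting argument.
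Finally it derives the geometric Euler--Lagrange equation from a Hamiltonian identity.
None of these steps is needed for our proof of Theorem~\ref{thm:main}, and no result of \cite{OW26} is assumed.

The function $G$ in Lemma~\ref{lem:G} is a rescaling of the classical auxiliary function $\mathrm g+i\mathrm f$ for the Fresnel integrals \cite[\S7.2(iv)]{NIST}.
Integration by parts against a primitive of this kind goes back at least to Erd\'elyi's treatment of stationary phase \cite{E55}.
Here we evaluate $G$ at the derivative of the phase and make no change of variable to a quadratic phase.
This is what allows a phase that is only of class $H^2$.

\subsection{Angle formulation}\label{sec:angle}

A tangent angle $\theta$ determines the unit-speed curve
\begin{equation}\label{eq:curve}
\Gamma(s)=\int_0^s(\cos\theta,\sin\theta)\,d\sigma,\qquad k=\theta_s.
\end{equation}
Following \cite{OW26}, for a compact interval $I\subset(0,\infty)$ let $\mathcal A^{(2)}(I)$ be the set of pairs $(\ell,\theta)$ such that $\ell>0$, $\theta\in H^2(0,2\ell)$ is even about $\ell$, and
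\[
\theta(0)=\theta(2\ell)=\frac\pi2,\qquad\theta(\ell)-\frac\pi2\in I,\qquad\int_0^\ell\sin\theta\,ds=0.
\]
The energy of such a pair is $J^{(2)}_\lambda(\ell,\theta):=\frac12\int_0^{2\ell}\theta_{ss}^2\,ds+2\lambda\ell$.

We separate shape from size by writing $u(t)=\theta(\ell t)-\pi/2$ for $t\in[0,1]$. Put
\begin{gather*}
X:=\{u\in H^2(0,1):u(0)=u'(1)=0\},\qquad E(u):=\int_0^1(u'')^2\,dt,\qquad F(u):=\int_0^1\cos u\,dt,\\
K(I):=\{u\in X:u(1)\in I,\ F(u)=0\}.
\end{gather*}
We call $F(u)$ the \emph{closure defect}. The space $X$ is a Hilbert space with norm $E^{1/2}$, which is equivalent to the $H^2$ norm.
The even extension of a function $u\in H^2(0,1)$ about $1$ lies in $H^2(0,2)$ exactly when $u'(1)=0$.
Hence $(\ell,\theta)\mapsto(\ell,u)$ is a bijection from $\mathcal A^{(2)}(I)$ to $(0,\infty)\times K(I)$, and
\[
J_\lambda^{(2)}(\ell,\theta)=\ell^{-3}E(u)+2\lambda\ell .
\]
For fixed $u\neq0$ the right-hand side is least precisely when
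\begin{equation}\label{eq:length}
2\lambda\ell^4=3E(u),
\end{equation}
and its value $\frac83\lambda\ell$ is then a strictly increasing function of $E(u)$.
So \emph{$(\ell,\theta)$ minimises $J^{(2)}_\lambda$ over $\mathcal A^{(2)}(I)$ if and only if $u$ minimises $E$ over $K(I)$ and \eqref{eq:length} holds.}

\subsection{Theorem statements}

The first theorem contains \cite[Theorem 1.1]{OW26}.
The rate in \eqref{eq:phase} and the upper bound in (iv) are by-products of our proof.

\begin{theorem}[Symmetric null-turning critical points]\label{thm:main}
Let $\lambda>0$ and $0<\delta<\pi/2$. Put $\rho_1=3\pi/4$, $\rho_2=7\pi/4$ and
\[
I_{n,j}:=[2\pi n+\rho_j-\delta,\ 2\pi n+\rho_j+\delta].
\]
There is $N_0=N_0(\delta)$ such that, for $n\ge N_0$ and $j\in\{1,2\}$, the functional $J_\lambda^{(2)}$ attains its minimum over $\mathcal A^{(2)}(I_{n,j})$.
Every minimiser $(\ell,\theta)$ is smooth on $[0,2\ell]$ and has $\theta_{sss}(\ell)=0$.
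Its turning $\Phi^\dagger:=\theta(\ell)-\pi/2$ satisfies
\begin{equation}\label{eq:phase}
\Phi^\dagger\in\operatorname{int}I_{n,j},\qquad\Phi^\dagger=2\pi n+\rho_j+O(n^{-1/4}).
\end{equation}
The arc \eqref{eq:curve} and its mirror image in the $x$-axis form a $C^\infty$ closed unit-speed immersion $\Gamma=\Gamma_{n,j}=(x,y):\R/4\ell\Z\to\R^2$, for which the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textbf{Symmetries.} The point $B:=\Gamma(\ell)$ equals $\Gamma(3\ell)$, and
\[
\Gamma(\ell+s)=2B-\Gamma(\ell-s),\qquad\Gamma(4\ell-s)=(x(s),-y(s)).
\]
\item \textbf{Criticality.} $\delta J_\lambda[\Gamma](V)=0$ for all smooth vector fields $V$ along $\Gamma$.
\item \textbf{Turning.} The lifted tangent angle $\Theta$ with $\Theta(0)=\pi/2$ takes the values
$\frac\pi2+\Phi^\dagger$, $\frac\pi2$, $\frac\pi2-\Phi^\dagger$, $\frac\pi2$ at $s=\ell,2\ell,3\ell,4\ell$.
The four quarters thus turn by $\Phi^\dagger,-\Phi^\dagger,-\Phi^\dagger,\Phi^\dagger$, and the turning number is $0$.
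\item \textbf{Energy and distinctness.} With $C_\lambda:=\frac{16}3(\frac92)^{1/4}\lambda^{3/4}$,
\[
C_\lambda(\Phi^\dagger)^{1/2}\le J_\lambda[\Gamma_{n,j}]\le C_\lambda(2\pi n+\rho_j+\delta)^{1/2}.
\]
Hence $J_\lambda[\Gamma_{n,j}]\to\infty$ as $n\to\infty$, and curves from different windows are not congruent.
\end{enumerate}
\end{theorem}

In \cite{OW26} the cases $j=1$ and $j=2$ are named lemniscates and butterflies.
We use these names only as labels. The proof treats both cases as one sequence.

As in \cite{OW26}, an immersion $\Gamma:\R\to\R^2$ is called \emph{stationary} for $J_\lambda$ if it solves the Euler--Lagrange equation
\begin{equation}\label{eq:geomEL}
k_{ssss}+k^2k_{ss}-\tfrac12kk_s^2+\lambda k=0 .
\end{equation}
If its tangent is periodic, with lifted angle $\Theta$, its \emph{mean turning rate} is $\Omega(\Gamma):=\lim_{R\to\infty}|\Theta(R)-\Theta(0)|/R$.
The second theorem is the circular-wave theorem of \cite{OW26}.

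\begin{theorem}[Circular waves]\label{thm:waves}
Let $\ell>0$, $N\in\N_0$ and $\alpha:=(2N+1)\pi/\ell$.
There are smooth functions $a_N,b_N,\lambda_N$ on an interval $|\varepsilon|<\varepsilon_{0,N}$, equal to $\alpha,0,0$ at $\varepsilon=0$, such that the solution of
\[
\theta_{ssss}=(a_Nb_N+\lambda_N)\cos\theta,\qquad(\theta,\theta_s,\theta_{ss},\theta_{sss})(0)=(\tfrac\pi2,a_N,0,b_N)
\]
has $\theta(\ell)=\frac\pi2+(2N+1)\pi$, $\theta_{ss}(\ell)=0$ and $\theta_{sss}(\ell)=\varepsilon$. For $0<|\varepsilon|<\varepsilon_{0,N}$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lambda_N(\varepsilon)>0$.
\item Repeated reflection extends the arc \eqref{eq:curve} over $[0,\ell]$ to a smooth unit-speed immersion $\Gamma_{N,\varepsilon}:\R\to\R^2$ that is stationary for $J_{\lambda_N(\varepsilon)}$. Its tangent is $2\ell$-periodic, and $\Gamma_{N,\varepsilon}(s+2\ell)=\Gamma_{N,\varepsilon}(s)+P$ with $P\ne0$, so it is not closed.
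\item $\Omega(\Gamma_{N,\varepsilon})=(2N+1)\pi/\ell$, so waves with different $N$ are not congruent.
\item Given $\lambda_*>0$, one can select and dilate one wave for each $N$ so that the resulting waves are stationary for $J_{\lambda_*}$ and pairwise non-congruent.
\end{enumerate}
\end{theorem}

\paragraph{Organisation of the paper.}
Section~\ref{sec:aux} contains the estimate for the closure defect and a reflection lemma.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
Section~\ref{sec:waves} proves Theorem~\ref{thm:waves}, using only the reflection lemma.

\section{Auxiliary estimates and symmetries}\label{sec:aux}

\subsection{The turning-energy identity}

Let $H(t):=\frac32t-\frac12t^3$. Then $H\in X$, $H(1)=1$ and $H''=-3t$.

\begin{lemma}[Energy splitting]\label{lem:split}
If $u\in X$ and $\Phi=u(1)$, then
\[
E(u)=3\Phi^2+\int_0^1(u''+3\Phi t)^2\,dt .
\]
In particular $E(u)\ge3\Phi^2$, with equality for $u=\Phi H$.
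\end{lemma}

\begin{proof}
Integration by parts gives $\int_0^1tu''\,dt=-\Phi$. Now expand the square.
\end{proof}

\subsection{Euler spirals and the closure defect}

\begin{lemma}[The Fresnel auxiliary function]\label{lem:G}
Let $\omega:=e^{i\pi/4}$ and $G(p):=\omega\int_0^\infty e^{i\omega pr-r^2/2}\,dr$ for $p\in\R$.
Then $G$ is smooth, $G(0)=\omega\sqrt{\pi/2}$, $G'(p)+ipG(p)=-1$, and
\begin{equation}\label{eq:Gbound}
|G(p)|\le\frac4{p+2},\qquad|G'(p)|\le\frac6{(p+2)^2}\qquad\text{for }p>-2.
\end{equation}
\end{lemma}

\begin{proof}
The value $G(0)$ is a Gaussian integral.
Since $i\omega^2=-1$, we have $G'(p)=-\int_0^\infty re^{i\omega pr-r^2/2}\,dr$, and so
\[
G'(p)+ipG(p)=\int_0^\infty\partial_r\big(e^{i\omega pr-r^2/2}\big)\,dr=-1.
\]
As $(1-r/\sqrt2)^2\ge0$, we have $|e^{i\omega pr-r^2/2}|=e^{-pr/\sqrt2-r^2/2}\le e^{1-(p+2)r/\sqrt2}$.
Integrating this against $1$ and $r$ gives \eqref{eq:Gbound}, because $\sqrt2\,e<4$ and $2e<6$.
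\end{proof}

For any real $v\in H^2(0,M)$ the function $G(v')e^{iv}$ is absolutely continuous, and the equation for $G$ gives
\begin{equation}\label{eq:key}
e^{iv}+\big(G(v')e^{iv}\big)'=G'(v')\,(v''-1)\,e^{iv}\qquad\text{a.e.}
\end{equation}
To interpret this, let $\gamma$ be a unit-speed curve in $\mathbb C$ with tangent $e^{iv}$.
Then $\gamma+G(v')e^{iv}$ is the limit point of the Euler spiral with $k_s=1$ that osculates $\gamma$.
Identity \eqref{eq:key} says that this point moves slowly wherever $k_s$ is close to $1$ or $k$ is large and positive.

\begin{proposition}[Closure defect]\label{prop:defect}
There is an absolute constant $C$ with the following property.
If $u\in X$ has $\Phi:=u(1)\ge17$ and $E(u)\le3(\Phi+\pi)^2$, then
\[
\Big|\sqrt{3\Phi}\,F(u)-\sqrt{\frac\pi2}\cos\Big(\Phi-\frac\pi4\Big)\Big|\le C\Phi^{-1/4}.
\]
\end{proposition}

\begin{proof}
Put $M:=\sqrt{3\Phi}>7$ and $v(z):=\Phi-u(1-z/M)$ for $0\le z\le M$, so that $v(0)=v'(0)=0$.
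Write
\[
v''(z)=1-\frac zM+f(z).
\]
Then $f(z)=-M^{-2}(u''(t)+3\Phi t)$ with $t=1-z/M$, and Lemma~\ref{lem:split} gives
\[
\|f\|_{L^2(0,M)}^2=\frac{E(u)-3\Phi^2}{M^3}\le\frac{2\pi M^2+3\pi^2}{M^3}\le\frac7M\le1 .
\]
By the Cauchy--Schwarz inequality,
\[
v'(z)\ge z-\frac{z^2}{2M}-\sqrt z\ge\frac z2-\sqrt z\ge\frac z4-1,
\]
that is, $v'+2\ge1+z/4$.
Integrate \eqref{eq:key} over $[0,M]$ and apply \eqref{eq:Gbound}:
\begin{align*}
\Big|\int_0^Me^{iv}\,dz-G(0)\Big|
&\le\frac4{1+M/4}+6\int_0^M\frac{z/M+|f(z)|}{(1+z/4)^2}\,dz\\
&\le C\Big(\frac{\log M}M+\|f\|_{L^2(0,M)}\Big)\le CM^{-1/2}.
\end{align*}
The claim follows, since
\[
MF(u)=\operatorname{Re}\Big(e^{-i\Phi}\int_0^Me^{iv}\,dz\Big),\qquad
\operatorname{Re}\big(e^{-i\Phi}G(0)\big)=\sqrt{\frac\pi2}\cos\Big(\Phi-\frac\pi4\Big).\qedhere
\]
\end{proof}

\subsection{Symmetries}

Both theorems lead to the equation
\begin{equation}\label{eq:ode}
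u''''=-c\sin u,\qquad c\in\R .
\end{equation}

\begin{lemma}[Reflection]\label{lem:reflect}
A $C^4$ solution of \eqref{eq:ode} on an interval extends to a smooth solution on $\R$. For this extension:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $u(t_0)\in\pi\Z$ and $u''(t_0)=0$, then $u(t)=2u(t_0)-u(2t_0-t)$ for all $t$;
\item if $u'(t_0)=u'''(t_0)=0$, then $u(t)=u(2t_0-t)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonlinearity is smooth and globally Lipschitz, so the initial value problem has a unique global smooth solution.
In (a) and in (b), the two sides solve \eqref{eq:ode} and agree at $t_0$ up to third order.
\end{proof}

\section{Turning-window selection and proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $0<\delta<\pi/2$, and put $\varphi_m:=m\pi+3\pi/4$ and $I_m:=[\varphi_m-\delta,\varphi_m+\delta]$.
These intervals are disjoint, and $I_{n,j}=I_m$ for $m=2n+j-1$.

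\subsection{The direct method on a window}

\begin{proposition}[Window minimisers are interior]\label{prop:window}
For all large $m$, $E$ attains its minimum over $K(I_m)$, and every minimiser $u$ satisfies
\[
u(1)\in\operatorname{int}I_m,\qquad u(1)=\varphi_m+O(m^{-1/4}),\qquad E(u)\le3(\varphi_m+\delta)^2 .
\]
\end{proposition}

\begin{proof}
Consider the closed, bounded, convex set
\[
S:=\{u\in X:u(1)\in I_m,\ E(u)\le3(\varphi_m+\delta)^2\}.
\]
Since $2\delta<\pi$, Proposition~\ref{prop:defect} applies to every $u\in S$ when $m$ is large. Uniformly on $S$, it gives
\begin{equation}\label{eq:sign}
\sqrt{3u(1)}\,F(u)=(-1)^{m+1}\sqrt{\frac\pi2}\,\sin\big(u(1)-\varphi_m\big)+O(m^{-1/4}).
\end{equation}
So for large $m$, $F$ is strictly positive on one of the two faces $S\cap\{u(1)=\varphi_m\pm\delta\}$ and strictly negative on the other.

By Lemma~\ref{lem:split}, the segment $\{\Phi H:\Phi\in I_m\}$ lies in $S$ and joins these faces. Hence $F$ vanishes somewhere on it.
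Thus $S\cap\{F=0\}$ is nonempty.
It is weakly compact, because $X$ embeds compactly in $C^0([0,1])$, and so the weakly lower semicontinuous functional $E$ attains its minimum there.
All other elements of $K(I_m)$ have $E>3(\varphi_m+\delta)^2$.
The minimum over $K(I_m)$ is therefore attained, and every minimiser lies in $S\cap\{F=0\}$.
This set meets neither face, and \eqref{eq:sign} shows that $u(1)=\varphi_m+O(m^{-1/4})$ on it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $m=2n+j-1$ be large.
By Section~\ref{sec:angle} and Proposition~\ref{prop:window}, minimisers of $J_\lambda^{(2)}$ over $\mathcal A^{(2)}(I_m)$ exist.
Let $(\ell,\theta)$ be any one of them, with shape $u$.
Then \eqref{eq:length} holds, and $\Phi^\dagger=u(1)$ satisfies \eqref{eq:phase}.

\medskip\noindent\textbf{Step 1: the Euler--Lagrange equation.}
Since $u(1)$ is interior to $I_m$, $u$ is a local minimiser of $E$ on $\{F=0\}\subset X$.
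As $u$ is continuous and non-constant, $\sin u\not\equiv0$, so $DF(u)\ne0$.
The Lagrange multiplier rule gives $c\in\R$ with
\[
\int_0^1(u''\eta''+c\,\eta\sin u)\,dt=0\qquad\text{for all }\eta\in X.
\]
Compactly supported $\eta$ show that $u\in C^4([0,1])$ solves \eqref{eq:ode}.
For general $\eta\in X$, integration by parts then leaves $u''(0)\eta'(0)+u'''(1)\eta(1)=0$.
Hence $u''(0)=u'''(1)=0$.
By Lemma~\ref{lem:reflect}, $u$ extends to a smooth solution on $\R$ with
\begin{equation}\label{eq:sym}
u(-t)=-u(t),\qquad u(2-t)=u(t),\qquad\text{and so}\qquad u(t+2)=-u(t).
\end{equation}

\medskip\noindent\textbf{Step 2: the closed curve.}
Let $\Theta(s):=\pi/2+u(s/\ell)$ for $s\in\R$.
This function is smooth and $4\ell$-periodic, it equals $\theta$ on $[0,2\ell]$, and $\Theta_{sss}(\ell)=0$.
The values in (iii) follow from \eqref{eq:sym}.

Let $\Gamma=(x,y)$ be the curve \eqref{eq:curve} with angle $\Theta$, and let $B=\Gamma(\ell)$.
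Its tangent is $(-\sin u,\cos u)(s/\ell)$, so integrating and using \eqref{eq:sym} gives
\[
\Gamma(-s)=(x(s),-y(s)),\qquad\Gamma(\ell+s)=2B-\Gamma(\ell-s).
\]
Since $y(\ell)=\ell F(u)=0$, the first identity gives $\Gamma(-\ell)=B$. The second then gives $\Gamma(3\ell)=B$.
The tangent is $4\ell$-periodic and $\Gamma(3\ell)=\Gamma(-\ell)$, so $\Gamma$ is $4\ell$-periodic.
Thus $\Gamma$ is a smooth closed curve satisfying (i).
In particular, its second half is the mirror image of its first.

\medskip\noindent\textbf{Step 3: criticality.}
Let $\Gamma_\tau$ be any smooth family of closed immersions with $\Gamma_0=\Gamma$.
Reparametrise each with constant speed $\ell_\tau$ over $\R/4\Z$, keeping the base point.
Write its tangent angle as $\pi/2+u_\tau(t)$, smooth in $(\tau,t)$, with $u_0=u$.
The turning number remains $0$, so $u_\tau$ is $4$-periodic. Moreover
\[
J_\lambda[\Gamma_\tau]=\frac1{2\ell_\tau^3}\int_0^4(u_\tau'')^2\,dt+4\lambda\ell_\tau,
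\qquad\int_0^4\cos u_\tau\,dt=0,
\]
the second identity because $\Gamma_\tau$ is closed.
By \eqref{eq:sym}, $\int_0^4(u'')^2\,dt=4E(u)$.
Let a dot denote $d/d\tau$ at $\tau=0$. Integrating by parts and using \eqref{eq:length} and \eqref{eq:ode}, we find
\[
\frac d{d\tau}\Big|_{0}J_\lambda[\Gamma_\tau]
=\Big(4\lambda-\frac{6E(u)}{\ell^4}\Big)\dot\ell+\frac1{\ell^3}\int_0^4u''''\,\dot u\,dt
=\frac c{\ell^3}\,\frac d{d\tau}\Big|_{0}\int_0^4\cos u_\tau\,dt=0 .
\]
This proves (ii).

\medskip\noindent\textbf{Step 4: the energy.}
By \eqref{eq:length},
\[
J_\lambda[\Gamma]=2\ell^{-3}E(u)+4\lambda\ell=\tfrac{16}3\lambda\ell=C_\lambda\big(E(u)/3\big)^{1/4}.
\]
Lemma~\ref{lem:split} and Proposition~\ref{prop:window} give $(\Phi^\dagger)^2\le E(u)/3\le(\varphi_m+\delta)^2$, which yields the bounds in (iv).
They show that $(J_\lambda[\Gamma]/C_\lambda)^2\in I_m$.
The windows are disjoint and congruent curves have equal energy, so (iv) follows.
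\end{proof}

\section{Proof of Theorem~\ref{thm:waves}}\label{sec:waves}

We use the constant $c$ in \eqref{eq:ode} as the branch parameter and recover $\lambda$ from a first integral.
A first-order expansion is then enough. Primes now denote derivatives in $s$.

\begin{proof}
\textbf{Step 1: the branch.}
Let $Y:=\{w\in C^4([0,\ell]):w=w''=0\text{ at }0\text{ and }\ell\}$.
The map $w\mapsto w''''$ is an isomorphism from $Y$ to $C^0([0,\ell])$, being the square of the Dirichlet second derivative.
The implicit function theorem, applied to $w''''+c\sin(\alpha s+w)=0$ at $(c,w)=(0,0)$, gives a smooth curve of solutions $c\mapsto w_c\in Y$ with $w_0=0$.
Its derivative at $c=0$ solves $\dot w''''=-\sin\alpha s$ in $Y$, so $\dot w=-\alpha^{-4}\sin\alpha s$.
Hence $u:=\alpha s+w_c$ solves \eqref{eq:ode}, and
\[
u=\alpha s-c\alpha^{-4}\sin\alpha s+O(c^2)\qquad\text{in }C^4([0,\ell]).
\]
Since $\alpha\ell=(2N+1)\pi$, it follows that
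\begin{equation}\label{eq:expand}
u'''(\ell)=-\frac c\alpha+O(c^2),\qquad\int_0^\ell\cos u\,ds=\frac{c\,\ell}{2\alpha^4}+O(c^2).
\end{equation}
By the first formula, $\varepsilon:=u'''(\ell)$ can replace $c$ as a smooth parameter near $0$.
Set $a_N:=u'(0)$, $b_N:=u'''(0)$ and $\lambda_N:=c-a_Nb_N$.
Then $\theta=\pi/2+u$ solves the stated initial value problem and has the stated values at $\ell$.

\medskip\noindent\textbf{Step 2: the first integral.}
Extend $u$ to $\R$ by Lemma~\ref{lem:reflect}.
By \eqref{eq:ode}, $c\cos u+\frac12(u'')^2-u'u'''$ has zero derivative. Evaluating it at $0$ gives
\begin{equation}\label{eq:first}
c\cos u+\tfrac12(u'')^2-u'u'''=\lambda_N .
\end{equation}
Integrate over $[0,\ell]$, using $u''(0)=u''(\ell)=0$:
\[
\lambda_N\ell=c\int_0^\ell\cos u\,ds+\frac32\int_0^\ell(u'')^2\,ds .
\]
By \eqref{eq:expand} this is positive for small $c\neq0$, which proves (i).
With $k=u'$, differentiating \eqref{eq:ode} gives $k_{ssss}=-ck\cos u$.
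So \eqref{eq:first}, multiplied by $-k$, is exactly \eqref{eq:geomEL} with $\lambda=\lambda_N$.

\medskip\noindent\textbf{Step 3: the waves.}
Lemma~\ref{lem:reflect}(a) applies at $0$ and at $\ell$. Hence $u$ is odd and $u(s+2\ell)=u(s)+2\alpha\ell$, where $2\alpha\ell\in2\pi\Z$.
The curve $\Gamma_{N,\varepsilon}$ with angle $\pi/2+u$ is therefore the repeated reflection of the arc over $[0,\ell]$.
It has $2\ell$-periodic tangent, $\Omega=\alpha$, and
\[
P=\int_{-\ell}^\ell(-\sin u,\cos u)\,ds=\Big(0,\ 2\int_0^\ell\cos u\,ds\Big),
\]
which is nonzero for small $c\neq0$ by \eqref{eq:expand}.
Since $\Omega$ is the absolute value of the average of $k$, it is a congruence invariant.
This proves (ii) and (iii).

Dilation by a factor $\mu$ replaces $\lambda$ in \eqref{eq:geomEL} by $\lambda/\mu^4$ and replaces $\Omega$ by $\Omega/\mu$.
Taking $\mu=(\lambda_N(\varepsilon)/\lambda_*)^{1/4}$ gives a wave that is stationary for $J_{\lambda_*}$, and its mean turning rate tends to infinity as $\varepsilon\to0$.
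We may thus choose $\varepsilon$ successively for $N=0,1,2,\dots$ so that these rates strictly increase. This proves (iv).
\end{proof}

\end{document}
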